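\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}[section]
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{exm}[defn]{Example}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}

\newenvironment{definition}{\begin{defn}\em}{\end{defn}}
\newenvironment{example}{\begin{exm}\em}{\end{exm}}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hspace{0.3cm}\rule{1ex}{2ex}\par\medskip}

\newcommand\V{\bigvee}
\newcommand\st{\mid}
\newcommand\Cl{\operatorname{\mathcal C}}
\newcommand\dist{\operatorname{dist}}
\newcommand\opp{\mathrm{op}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\norm[1]{\lVert #1\rVert}

\begin{document}

\title{Representations of lattices by closed subspaces of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
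The question of whether every lattice embeds into the lattice of closed subspaces of a Hilbert space is answered in the negative, and the least cardinality of a counterexample is shown to be $\aleph_1$. On the positive side we characterize, by means of quasi-metrics, the lattices that are isomorphic to strongly relatively compact lattices of subspaces of a separable Hilbert space. These include all the separable metric lattices. As an application we prove that a countably generated complete Boolean algebra with the countable chain condition is isomorphic to a subspace lattice if and only if it is a Maharam algebra. In particular, there is a Boolean subspace lattice on a separable Hilbert space which is not isomorphic to any commutative one.
\end{abstract}

\section{Introduction}\label{sec:intro}

The closed subspaces of a Hilbert space $H$ form a complete lattice $\Cl(H)$, whose meets are intersections and whose joins are closed linear spans:
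\[M\wedge M'=M\cap M'\;,\hspace*{2cm}M\vee M'=\overline{M+M'}\;.\]
If $H$ has infinite dimension the closure cannot be omitted, and for this reason $\Cl(H)$ is not modular. One is thus led to ask whether its sublattices are subject to any restriction at all. By a theorem of Whitman \cite{Whitman} every lattice embeds into a lattice of equivalence relations, and into a lattice of subgroups. By a theorem of Kalmbach \cite{Kalmbach} every lattice embeds into an orthomodular lattice. Our aim is to decide whether $\Cl(H)$, the principal example of an orthomodular lattice, is universal in the same sense.

It is not. We shall see that the lattice of all the subspaces of a vector space of uncountable dimension cannot be embedded into $\Cl(H)$, however large $H$ may be, and that a sublattice of cardinality $\aleph_1$ already fails to embed. The reason is the weak compactness of the unit ball of $H$. No smaller counterexample exists, because every countable lattice embeds into $\Cl(\ell^2)$.

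\paragraph{Subspace lattices.}

In operator theory one is mostly interested in the \emph{subspace lattices} on $H$, that is, the subsets of $\Cl(H)$ which are closed under arbitrary meets and joins. The invariant subspaces of any set of operators form such a lattice. The study of subspace lattices through their abstract order structure goes back to Halmos \cite{Halmos70,Halmos71}; see also \cite{RR}.

Our main positive result gives a way of realizing abstract lattices in this form. We equip a lattice with a quasi-metric $q$, where $q(a,b)$ measures the failure of the inequality $a\le b$, and we require the joins and the meets to be stable, in a suitable sense, under small errors. We call this a \emph{gauge}. A lattice has a gauge precisely when it is isomorphic to a sublattice of $\Cl(H)$, with $H$ separable, which is relatively compact in the strong operator topology. There is a corresponding statement for subspace lattices. The lattice itself does not have to be compact: any separable metric such that
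\begin{equation}\label{eq:metric}
d(a\vee c,b\vee c)\le d(a,b)\;,\hspace*{1.5cm}d(a\wedge c,b\wedge c)\le d(a,b)
\end{equation}
yields a gauge.

\paragraph{Boolean algebras and submeasures.}

Boolean subspace lattices are the subject of the ninth problem of \cite{Halmos70}, which was solved by Conway \cite{Conway}, and the atomic ones are studied in detail in \cite{ALL}. If the projections onto the members of a Boolean subspace lattice commute then every vector defines a measure, and the lattice is a product of measure algebras. In general, however, a member need not be orthogonal to its complement, and there is no measure in sight.

We shall see that measures have to be replaced by the continuous submeasures of Maharam \cite{Maharam}. Among the countably generated complete Boolean algebras with the countable chain condition, those that occur as subspace lattices are exactly the Maharam algebras. One implication rests on a theorem of Todorcevic \cite{Todorcevic}, and the other on our construction. Talagrand's solution of Maharam's problem \cite{Talagrand} then shows that giving up commutativity produces new Boolean algebras.

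\paragraph{Overview.}

The general plan of the construction is that of Whitman \cite{Whitman} and J\'onsson \cite{Jonsson}: one enlarges a representation step by step, adding witnesses for the joins. Given subspaces $H_a$ and a vector $x$ that ought to belong to $H_a\vee H_b$, we adjoin a new unit vector $e$ and put
\[e+\lambda x\in H_a\;,\hspace*{2cm}e\in H_b\;.\]
If $\lambda>0$ is small this disturbs the old projections very little. It does damage the meets, which we repair by doing the same to the orthogonal complements. The main difficulty is that infinitely many pairs $(a,b)$ have to be treated at once, with coefficients $\lambda$ that tend to zero, so that an arbitrarily small perturbation could undo the work for almost all of them. We overcome it by building into each step some extra vectors, with which the earlier witnesses can be corrected.

The paper is organized as follows. After fixing terminology in \S\ref{sec:prel}, we introduce gauges in \S\ref{sec:gauges} and give examples. The step just described is carried out in \S\ref{sec:reps}, and it is iterated in \S\ref{sec:limit} in order to prove the representation theorem. In \S\ref{sec:appl} we describe the obstructions to representability and obtain the results announced above.

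\section{Preliminaries}\label{sec:prel}

In this section we collect some facts about closed subspaces, quasi-metrics and Boolean algebras. For background see \cite{BJ,Birkhoff,RR}. Lattices are assumed to be nonempty, and an \emph{embedding} is an injective map that preserves binary joins and binary meets.

\paragraph{Closed subspaces.}

Hilbert spaces are complex, with inner products linear in the first variable (everything works equally well over the reals). We write $P_M$ for the orthogonal projection onto $M\in\Cl(H)$, and we give $\Cl(H)$ the strong operator topology of the projections, which is metrizable if $H$ is separable. An increasing net converges to its join, and a decreasing net to its meet.

A strong limit of projections is a projection. Hence, by Tychonoff's theorem, a set $\mathcal S\subset\Cl(H)$ is relatively compact if and only if $\{P_Mh\st M\in\mathcal S\}$ is totally bounded for each $h\in H$. It suffices to check this for $h$ in a set whose span is dense.

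\begin{lemma}\label{lem:shear}
Let $S_n$ and $S$ be invertible operators on $H$ such that $S_n\to S$ in norm, and let $M_n\to M$ in $\Cl(H)$. Then $S_nM_n\to SM$.
\end{lemma}

\begin{proof}
If $x=Sm$ with $m\in M$ then the vectors $S_nP_{M_n}m\in S_nM_n$ converge to $x$, and thus $P_{S_nM_n}x\to x$. Since $(SM)^\perp=(S^*)^{-1}M^\perp$, the same argument shows that $P_{S_nM_n}y\to 0$ for all $y\in(SM)^\perp$.
\end{proof}

We shall also need the alternating projection theorem of von Neumann \cite{vN}: the powers $(P_MP_{M'})^n$ converge strongly to $P_{M\wedge M'}$.

\paragraph{Quasi-metric spaces.}

A \emph{quasi-metric} on a set $Z$ is a map $q:Z\times Z\to[0,\infty)$ satisfying
\[q(z,z)=0\;,\hspace*{2cm}q(z,z'')\le q(z,z')+q(z',z'')\;.\]
We write $z\le z'$ if $q(z,z')=0$. The \emph{opposite} space $Z^\opp$ has the quasi-metric $q^\opp(z,z')=q(z',z)$. Density and separability always refer to the pseudometric $\max(q,q^\opp)$.

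A function $u:Z\to[0,1]$ is \emph{$C$-Lipschitz} if $u(z)-u(z')\le Cq(z,z')$ for all $z,z'\in Z$. Such a function is monotone. For each $a\in Z$ and $\gamma>0$ the function
\[u_{a,\gamma}(z)=\min\bigl(1,\max(0,2-q(a,z)/\gamma)\bigr)\]
is $\gamma^{-1}$-Lipschitz. It equals $1$ if $q(a,z)\le\gamma$, and $0$ if $q(a,z)\ge2\gamma$.

\paragraph{Maharam algebras.}

Let $B$ be a complete Boolean algebra. An \emph{antichain} is a set of pairwise disjoint nonzero elements, and $B$ satisfies the \emph{countable chain condition}, or is \emph{ccc}, if its antichains are countable. In that case each directed subset of $B$ contains an increasing sequence with the same join. We say that $B$ is \emph{countably generated} if some countable subset lies in no proper complete subalgebra.

\begin{definition}
A complete Boolean algebra $B$ is a \emph{Maharam algebra} if there is a monotone map $\nu:B\to[0,\infty)$ such that:
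\begin{enumerate}
\item $\nu(a)=0$ if and only if $a=0$;
\item $\nu(a\vee b)\le\nu(a)+\nu(b)$;
\item $\nu(a_n)\to0$ whenever the sequence $(a_n)$ decreases to $0$.
\end{enumerate}
It is a \emph{measure algebra} if $\nu$ can be chosen to be additive on disjoint elements.
\end{definition}

Maharam algebras are ccc, and a countable product of Maharam algebras is a Maharam algebra. Talagrand \cite{Talagrand} has constructed a Maharam algebra which is not a measure algebra. It is obtained by completing a countable algebra with respect to a submeasure, and thus it is countably generated.

The algebra $B$ satisfies the \emph{$\sigma$-finite chain condition} if $B\setminus\{0\}$ is a countable union of sets none of which contains an infinite antichain. This implies that $B$ is ccc. A ccc algebra is \emph{weakly distributive} if, whenever $b\neq0$ and $(a_{nk})_k$ decreases to $0$ for each $n\ge 1$, there are indices $k(n)$ such that $b\not\le\V_na_{n,k(n)}$.

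\begin{theorem}[Todorcevic \cite{Todorcevic}]\label{thm:tod}
A complete Boolean algebra is a Maharam algebra if and only if it satisfies the $\sigma$-finite chain condition and is weakly distributive.
\end{theorem}

\section{Gauges on lattices}\label{sec:gauges}

\paragraph{Definition and first examples.}

Let $L$ be a lattice which is contained in a separable quasi-metric space $Z$, in such a way that for all $a,b\in L$ we have $a\le b$ in $L$ if and only if $q(a,b)=0$.

\begin{definition}\label{def:gauge}
Let $\varepsilon>0$. A set $F\subset L\times L$ is \emph{$\varepsilon$-controlled} if for every $\delta>0$ there is $\gamma>0$ with the following property: for each $(a,b)\in F$ there is $c\in Z$ such that $q(a\vee b,c)\le\varepsilon$ and, for all $z\in Z$,
\[q(a,z)\le\gamma\ \textrm{ and }\ q(b,z)\le\gamma\ \ \Longrightarrow\ \ q(c,z)\le\delta\;.\]
We say that $Z$ is a \emph{gauge} for $L$ if, for every $\varepsilon>0$, the set $L\times L$ is a countable union of $\varepsilon$-controlled sets, and the same is true for the opposite lattice $L^\opp\subset Z^\opp$.

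If $L$ is complete, the gauge is \emph{continuous} if $\inf_{a\in D}q(\V D,a)=0$ for every nonempty directed set $D\subset L$, and the same is true for $L^\opp\subset Z^\opp$.
\end{definition}

By a \emph{metric lattice} we shall mean a lattice with a metric $d$ that satisfies (\ref{eq:metric}). This is more general than the notion of \cite{Birkhoff}, where $d$ comes from a valuation.

\begin{proposition}\label{prop:metric}
Every separable metric lattice $L$ has a gauge. If $L$ is complete, and every monotone net converges to its join or meet, then the gauge is continuous.
\end{proposition}

\begin{proof}
Let $Z=L$ and $q(a,b)=d(a\vee b,b)$. Taking meets with $a$, and joins with $b$, we obtain $q(a,b)=d(a,a\wedge b)$. Hence $q^\opp$ is related to $L^\opp$ as $q$ is to $L$, and we only need to consider joins. Clearly $q\le d$, and $q(a,b)=0$ if and only if $a\le b$. Moreover,
\[q(a,c)\le q(a\vee b,c)\le d(a\vee b\vee c,b\vee c)+q(b,c)\;,\]
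where the first inequality is obtained by taking meets with $a\vee c$. The first summand on the right is bounded both by $q(a,b)$ and by $q(a,c)$. The former bound gives the triangle inequality, and the latter gives
\[q(a\vee b,c)\le q(a,c)+q(b,c)\;.\]
So $L\times L$ is $\varepsilon$-controlled for all $\varepsilon$, with $c=a\vee b$ and $\gamma=\delta/2$. The last assertion follows from $q\le d$.
\end{proof}

\begin{example}\label{exm:countable}
Any countable lattice, with the discrete metric, is a separable metric lattice.
\end{example}

\begin{example}\label{exm:maharam}
A Maharam algebra is a metric lattice with $d(a,b)=\nu(a\bigtriangleup b)$, where $\bigtriangleup$ is the symmetric difference. Since it is ccc, its monotone nets converge to their joins or meets. It follows that the closure of a subalgebra is a complete subalgebra. Hence a countably generated Maharam algebra is separable, and it has a continuous gauge.
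\end{example}

\begin{example}\label{exm:algebraic}
Let $L$ be an algebraic lattice whose compact elements can be listed as $k_1,k_2,\ldots$. Let $Z=L$ and
\[q(a,b)=\sup\{2^{-n}\st k_n\le a,\ k_n\not\le b\}\;,\]
with $\sup\emptyset=0$. This is a separable quasi-metric, and it is a continuous gauge. The condition on meets holds because $q(z,a\wedge b)=\max(q(z,a),q(z,b))$. As regards joins, given $\varepsilon$ and $(a,b)$ there are compact elements $a_0\le a$ and $b_0\le b$ such that $q(a\vee b,a_0\vee b_0)\le\varepsilon$. The set of pairs that admit a given $(a_0,b_0)$ is $\varepsilon$-controlled, with $c=a_0\vee b_0$: it suffices to take $\gamma<2^{-n}$, where $a_0$ and $b_0$ occur among $k_1,\ldots,k_n$. Continuity holds because along a monotone net the truth value of $k_n\le a$ is eventually that of the limit.
\end{example}

\paragraph{Relatively compact lattices of subspaces.}

\begin{proposition}\label{prop:necessity}
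Let $H$ be separable. Every relatively compact sublattice $L$ of $\Cl(H)$ has a gauge, which is continuous if $L$ is a subspace lattice.
\end{proposition}

\begin{proof}
Let $h_1,h_2,\ldots$ be dense in the unit ball of $H$. On $Z=\Cl(H)$ define
\[q(M,M')=\sup_j\,2^{-j}\max\bigl(0,\norm{P_Mh_j}^2-\norm{P_{M'}h_j}^2\bigr)\;.\]
This is a separable quasi-metric whose order is inclusion. Taking orthogonal complements is an isometry $Z\to Z^\opp$ which preserves relative compactness, so again we only need to consider joins. Continuity follows from the strong convergence of monotone nets.

Since $\norm{P_Mh}^2=\norm h^2-\dist(h,M)^2$, we have
\begin{equation}\label{eq:qbound}
q(M,M')\le\sup_j\,2^{1-j}\dist(P_Mh_j,M')\;.
\end{equation}
For the same reason $\dist(h_j,M')^2\le\dist(h_j,M)^2+2^jq(M,M')$. After rescaling a compact set $C\subset H$ and approximating it by finitely many of the $h_j$, we deduce that for each $\kappa>0$ there is $\gamma>0$ such that
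\begin{equation}\label{eq:qcompact}
q(M,M')\le\gamma\ \textrm{ and }\ x\in C\cap M\ \ \Longrightarrow\ \ \dist(x,M')\le\kappa\;.
\end{equation}

Given $\varepsilon$, choose $k$ such that $2^{-k}\le\varepsilon$. For each $n\ge1$ let $F_n$ be the set of pairs $(a,b)\in L\times L$ for which the vectors
\[x_j=h_j-\bigl((1-P_a)(1-P_b)\bigr)^nh_j\hspace*{1cm}(j\le k)\]
satisfy $\norm{x_j-P_{a\vee b}h_j}\le\varepsilon/2$. By the alternating projection theorem these sets cover $L\times L$. Let us show that each $F_n$ is $\varepsilon$-controlled.

Expanding the power and grouping the terms according to their leftmost factor, we obtain $x_j=p_j+r_j$ with $p_j\in a$ and $r_j\in b$. Multiplication is strongly continuous on bounded sets, so all the vectors $p_j$ and $r_j$ lie in a compact set $C$ which does not depend on $(a,b)$.

Fix $(a,b)\in F_n$, and define $X:\mathbb C^k\to H$ by $X\xi=\sum_j\xi_jx_j$. Let $c$ be the image under $X$ of the sum of the eigenspaces of $X^*X$ whose eigenvalues are at least $\varepsilon^2/4$. Then $\dist(x_j,c)\le\varepsilon/2$, and (\ref{eq:qbound}) gives $q(a\vee b,c)\le\varepsilon$. Each vector in the unit ball of $c$ equals $X\xi$ for some $\xi$ with $\norm\xi\le2/\varepsilon$. So, if $\kappa$ and $\gamma$ are as in (\ref{eq:qcompact}), and $q(a,z)\le\gamma$ and $q(b,z)\le\gamma$, we have $\dist(x_j,z)\le2\kappa$ for all $j\le k$, and therefore $q(c,z)\le4k\kappa/\varepsilon$. This is at most $\delta$ if $\kappa$ is small enough.
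\end{proof}

\section{Regular representations}\label{sec:reps}

\paragraph{Regularity.}

Throughout this section $Z$ is a separable quasi-metric space, and all the Hilbert spaces are separable.

A \emph{representation} of $Z$ on $H$ is a monotone map $z\mapsto H_z$ from $Z$ to $\Cl(H)$. We shall denote it simply by $H$, writing $P_z$ for the projection onto $H_z$. The \emph{dual} of $H$ is the representation $z\mapsto H_z^\perp$ of $Z^\opp$. The orthogonal complement of a member of a representation is always taken in the space of that representation.

For each $c\in Z$ and $\delta>0$ we define closed subspaces $A(c,\delta)\subset H_c$ and $B(c,\delta)\subset H_c^\perp$ by
\begin{eqnarray*}
A(c,\delta)&=&\bigcap\{H_z\st q(c,z)\le\delta\}\;,\\
B(c,\delta)&=&\bigcap\{H_z^\perp\st q(z,c)\le\delta\}\;.
\end{eqnarray*}
They increase as $\delta$ decreases. Hence the formula
\[\rho(h)=\lim_{\delta\to0}\ \sup_{c\in Z}\ \dist\bigl(h,A(c,\delta)+B(c,\delta)\bigr)\]
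defines a seminorm on $H$, which satisfies $\rho(h)\le\norm h$.

\begin{definition}
A representation is \emph{regular} if $\rho=0$ and the set $\{H_z\st z\in Z\}$ is relatively compact.
\end{definition}

Duals and countable direct sums of regular representations are regular. We also note that, by applying $P_c$, we obtain
\begin{equation}\label{eq:robust}
\dist\bigl(P_ch,A(c,\delta)\bigr)\le\dist\bigl(h,A(c,\delta)+B(c,\delta)\bigr)\;.
\end{equation}

\begin{example}\label{exm:basic}
Let $K=L^2[0,1]$, and for each real number $t$ let $K_t$ be the subspace of the functions that vanish to the right of $t$. A $C$-Lipschitz function $u:Z\to[0,1]$ defines a representation $z\mapsto K_{u(z)}$. It is regular because $t\mapsto K_t$ is continuous and
\[A(c,\delta)\supset K_{u(c)-C\delta}\;,\hspace*{2cm}B(c,\delta)\supset K_{u(c)+C\delta}^\perp\;.\]
\end{example}

\paragraph{Extensions.}

When we enlarge a representation we shall need to keep track of the sums $H_a+H_b$, including the norms of the summands. For all $a,b\in Z$ and $N\in\mathbb N$ we write
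\[\Sigma_H(a,b,N)=\{p+r\st p\in H_a,\ r\in H_b,\ \norm p\le N,\ \norm r\le N\}\;.\]

\begin{definition}\label{def:ext}
Let $H$ and $H'$ be regular representations of $Z$, where the space $H$ is a closed subspace of $H'$, and let $\eta>0$. We say that $H'$ is an \emph{$\eta$-extension} of $H$, with \emph{modulus} $\varphi:\mathbb N\to\mathbb N$, if the following conditions hold.
\begin{enumerate}
\item\label{ext1} $\norm{P'_zh-P_zh}\le\eta\norm h$ for all $h\in H$ and $z\in Z$.
\item\label{ext2} For all $a$, $b$ and $N$, each vector of $\Sigma_H(a,b,N)$ of norm at most $2$ lies within $\eta$ of some vector of $\Sigma_{H'}(a,b,\varphi(N))$.
\item\label{ext3} Condition \ref{ext2} holds for the dual representations.
\end{enumerate}
\end{definition}

This notion is self-dual. We shall always assume, as we may, that $\varphi$ is monotone and that $\varphi(N)\ge N$.

\begin{lemma}\label{lem:step}
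Let $H$ be a regular representation, and let $\gamma,\delta,\eta>0$. For each $i\ge1$ let $a_i,b_i,c_i\in Z$ and $x_i\in A(c_i,2\delta)$, and assume that for all $z\in Z$
\begin{equation}\label{eq:control}
q(a_i,z)\le3\gamma\ \textrm{ and }\ q(b_i,z)\le3\gamma\ \ \Longrightarrow\ \ q(c_i,z)\le\delta\;.
\end{equation}
Then $H$ has an $\eta$-extension $H'$ which contains vectors $\tilde x_i$ such that $\norm{\tilde x_i-x_i}\le\eta$, and such that $\tilde x_i\in H'_a+H'_b$ whenever $q(a_i,a)\le\gamma$ and $q(b_i,b)\le\gamma$.
\end{lemma}

\begin{proof}
Let us write
\[u_i=u_{a_i,\gamma}\;,\hspace*{0.8cm}v_i=u_{b_i,\gamma}\;,\hspace*{0.8cm}w_i=u_{c_i,\delta}\;,\hspace*{0.8cm}m_i=\max(u_i,v_i)\;.\]

(i) \emph{Construction.} Let $J^i$ and $K^i$ be copies of $K$, in which the constant function $1$ is denoted by $f_i$ and $e_i$, respectively. First we form the regular representation
\[G=H\oplus\bigoplus_iJ^i\;,\hspace*{2cm}G_z=H_z\oplus\bigoplus_iJ^i_{w_i(z)}\;,\]
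and we let $\tilde x_i=x_i+\eta f_i$. From the hypotheses we obtain
\begin{eqnarray}
w_i(z)>0&\Longrightarrow&x_i\in H_z\;,\label{eq:w}\\
q(a_i,z)\le3\gamma\ \textrm{ and }\ q(b_i,z)\le3\gamma&\Longrightarrow&\tilde x_i\in G_z\;.\label{eq:overlap}
\end{eqnarray}
Choose numbers $\lambda_i>0$ such that, writing $\theta_i=\lambda_i\norm{\tilde x_i}$, we have
\[\theta=\sum_i\theta_i\le\min(\eta/3,1/2)\;.\]
Let $H'=G\oplus\bigoplus_iK^i$, and define operators on $H'$ by $T_ih=\lambda_i\ip h{e_i}\tilde x_i$. Finally, let $H'_z$ be the closed span of the subspaces
\[G_z\;,\hspace*{1cm}(1+T_i)K^i_{u_i(z)}\;,\hspace*{1cm}K^i_{v_i(z)}\hspace*{1cm}(i\ge1)\;.\]
This is clearly a representation. If $q(a_i,a)\le\gamma$ and $q(b_i,b)\le\gamma$ then $e_i+\lambda_i\tilde x_i\in H'_a$ and $e_i\in H'_b$, whence $\tilde x_i\in H'_a+H'_b$.

(ii) \emph{Orthogonal complements.} For $c\in Z$ and $y\in G$ let
\[I(c)=\{i\st q(a_i,c)\le3\gamma\}\;,\hspace*{1.2cm}y^c=y-\sum_{i\in I(c)}\lambda_i\ip y{\tilde x_i}e_i\;.\]
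We have $\norm{y-y^c}\le\theta\norm y$, and we claim that
\begin{equation}\label{eq:lift}
q(z,c)\le\gamma\ \textrm{ and }\ y\in G_c^\perp\cap G_z^\perp\ \ \Longrightarrow\ \ y^c\perp H'_z\;.
\end{equation}
It is obvious that $y^c\perp G_z$. If $u_i(z)>0$ then $i\in I(c)$, and thus for all $k\in K^i$
\[\ip{k+T_ik}{y^c}=-\lambda_i\ip k{e_i}\ip{\tilde x_i}y+\lambda_i\ip k{e_i}\ip{\tilde x_i}y=0\;.\]
If $v_i(z)>0$ then $q(b_i,c)\le3\gamma$. So either $i\notin I(c)$ or, by (\ref{eq:overlap}), $\tilde x_i\in G_c$ and therefore $\ip y{\tilde x_i}=0$. In both cases $y^c\perp K^i$. This proves (\ref{eq:lift}).

(iii) \emph{The conditions of \P\ref{def:ext}.} Since $H_z\subset H'_z$, condition \ref{ext2} holds. If $h\in H$ and $y=h-P_zh$ then, by (\ref{eq:lift}),
\[\norm{P'_zh-P_zh}=\norm{P'_zy}\le\norm{y-y^z}\le\theta\norm h\;,\]
which proves condition \ref{ext1}.

For condition \ref{ext3}, given $N$ choose $n$ such that $2N\sum_{i>n}\theta_i\le\eta/3$. Let $y=s+t$, where $\norm y\le2$, and where $s\in H_a^\perp$ and $t\in H_b^\perp$ have norm at most $N$. Let $E$ be the set of those $i\le n$ such that $w_i(a)=w_i(b)=0$, and let
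\[g=\eta^{-1}\sum_{i\in E}\ip s{x_i}f_i\;,\hspace*{1.2cm}s_1=s-g\;,\hspace*{1.2cm}t_1=t+g\;.\]
Then $s_1\in G_a^\perp$, $t_1\in G_b^\perp$, and $s_1+t_1=y$. For each $i\le n$ one of the numbers $\ip{s_1}{\tilde x_i}$ and $\ip{t_1}{\tilde x_i}$ is zero: if $i\in E$ this follows from the choice of $g$, and otherwise it follows from (\ref{eq:w}). The other one must then equal $\ip y{\tilde x_i}$. For $i>n$ these numbers are $\ip s{\tilde x_i}$ and $\ip t{\tilde x_i}$. Hence,
\[\norm{y-s_1^a-t_1^b}\le\theta\norm y+2N\sum_{i>n}\theta_i\le\eta\;.\]
By (\ref{eq:lift}) we have $s_1^a\perp H'_a$ and $t_1^b\perp H'_b$. The norms of these two vectors are at most $2N(1+\eta^{-1}\sum_{i\le n}\norm{x_i})$, a bound that does not depend on $a$, $b$ or $y$. This provides the modulus.

(iv) \emph{Vanishing of the seminorm.} Let $A'$, $B'$ and $\rho'$ refer to $H'$, and let $A_G$ and $B_G$ refer to $G$. Let $\beta\le1$ be the supremum of $\rho'$ on the unit ball of $G$. In what follows $c\in Z$ and $0<\sigma\le\gamma$.

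Write $e_i=k+l+r$, where $k$ is the restriction of $e_i$ to the left of $m_i(c)-\sigma/\gamma$, and $l$ is its restriction to the right of $m_i(c)+\sigma/\gamma$. Then $\norm r^2\le2\sigma/\gamma$, we have $l\in B'(c,\sigma)$, and either $k$ or $k+T_ik$ belongs to $A'(c,\sigma)$. Since $T_ik$ is a multiple of $\tilde x_i$ by a scalar of absolute value at most $\lambda_i$, we conclude that
\[\rho'(e_i)\le\lambda_i\rho'(\tilde x_i)\le\theta\beta\;.\]
Now let $h$ be in the unit ball of $G$, and let $x$ and $y$ be its projections onto $A_G(c,\sigma)$ and $B_G(c,\sigma)$. Then $x\in A'(c,\sigma)$ and, by (\ref{eq:lift}), $y^c\in B'(c,\sigma)$. So, writing $W=A'(c,\sigma)+B'(c,\sigma)$, we have
\[\dist(h,W)\le\norm{h-x-y}+\sum_i\theta_i\dist(e_i,W)\;.\]
Take the supremum over $c$ and let $\sigma\to0$. From the regularity of $G$, and dominated convergence, we obtain $\rho'(h)\le\sum_i\theta_i\rho'(e_i)\le\theta^2\beta$. Hence $\beta\le\theta^2\beta$, and thus $\beta=0$. Applying to an arbitrary $h\in K^i$ the decomposition that we have used for $e_i$ we get $\rho'(h)\le\lambda_i\norm h\rho'(\tilde x_i)=0$. Therefore $\rho'=0$.

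(v) \emph{Relative compactness.} If both $u_i(z)$ and $v_i(z)$ are positive then the range of $T_i$ is contained in $G_z$, by (\ref{eq:overlap}). It follows that $H'_z=S_zM_z$, where
\[S_z=1+\sum_{u_i(z)>0}T_i\;,\hspace*{2cm}M_z=G_z\oplus\bigoplus_iK^i_{m_i(z)}\;.\]
The subspaces $M_z$ form a relatively compact set. Since $\sum_i\norm{T_i}\le1/2$, the operators $S_z$ lie in a norm compact set of invertible operators, and \P\ref{lem:shear} applies.
\end{proof}

\section{Construction of the embeddings}\label{sec:limit}

\paragraph{The sequence of extensions.}

Let $L$ be a lattice with a gauge $Z$. We begin by restating \P\ref{lem:step} in terms of controlled sets.

\begin{lemma}\label{lem:task}
Let $H$ be a regular representation of $Z$, let $h\in H$, let $F\subset L\times L$ be $\varepsilon$-controlled, and let $\eta>0$. Then $H$ has an $\eta$-extension $H'$ such that for each $(a,b)\in F$ there are $c\in Z$ and $\tilde x\in H'_a+H'_b$ satisfying
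\[q(a\vee b,c)\le2\varepsilon\;,\hspace*{2cm}\norm{\tilde x-P_ch}\le2\eta\;.\]
\end{lemma}

\begin{proof}
We may assume that $F$ is nonempty. By regularity and (\ref{eq:robust}) there is $\delta$ such that $\dist(P_ch,A(c,2\delta))\le\eta$ for all $c\in Z$. Let $3\gamma$ be the number associated to $\delta$ by \P\ref{def:gauge}. Choose pairs $(a_i,b_i)\in F$ such that the triples $(a_i,b_i,a_i\vee b_i)$ are dense in
\[\{(a,b,a\vee b)\st(a,b)\in F\}\subset Z^3\;.\]
Let $c_i$ be associated to $(a_i,b_i)$ by \P\ref{def:gauge}, let $x_i$ be the projection of $P_{c_i}h$ onto $A(c_i,2\delta)$, and apply \P\ref{lem:step}. For each $(a,b)\in F$ there is $i$ such that $q(a_i,a)\le\gamma$, $q(b_i,b)\le\gamma$, and $q(a\vee b,a_i\vee b_i)\le\varepsilon$. We take $c=c_i$ and $\tilde x=\tilde x_i$.
\end{proof}

Now we define a sequence of regular representations
\[H^0\subset H^1\subset H^2\subset\cdots\]
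in which $H^{n+1}$ is an $\eta_n$-extension of $H^n$, with modulus $\varphi_n$. The first term $H^0$ is the direct sum of the representations of \P\ref{exm:basic} given by the functions $u_{a,\gamma}$, where $a$ ranges over a countable dense subset of $Z$ and $\gamma$ ranges over the positive rationals.

Once $H^n$ has been defined, the number
\[N_n=\varphi_{n-1}(\cdots\varphi_1(\varphi_0(n))\cdots)\]
is known, and we choose $\eta_n>0$ so that
\begin{equation}\label{eq:eta}
\eta_0\le1/8\;,\hspace*{1.2cm}\eta_n\le\eta_{n-1}/2\;,\hspace*{1.2cm}\eta_nN_n\le2^{-n}\;.
\end{equation}
In particular, $\sum_{m\ge n}\eta_m\le2\eta_n$.

For each rational $\varepsilon>0$ we fix a countable cover of $L\times L$ by $\varepsilon$-controlled sets. By a \emph{task} we shall mean a triple $(h,\varepsilon,F)$, where $F$ belongs to this cover and $h$ belongs to a chosen countable dense subset of the unit ball of some $H^n$. \emph{Dual tasks} are defined in the same way from $L^\opp\subset Z^\opp$. At stage $n$ we perform one task whose vector lies in $H^n$, by applying \P\ref{lem:task} with $\eta=\eta_n$, or else one dual task, by applying it to the dual of $H^n$. Each stage creates only countably many tasks, so we can arrange that every task and every dual task is performed infinitely often.

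\paragraph{The limit representation.}

Let $H$ be the completion of $\bigcup_nH^n$, and regard the projections $P^n_z$ as operators on $H$. By condition \ref{ext1} of \P\ref{def:ext} they converge strongly to projections $P_z$, and we have
\begin{equation}\label{eq:limit}
\norm{P_zh-P^n_zh}\le2\eta_n\norm h\hspace*{1.2cm}(h\in H^n,\ z\in Z)\;.
\end{equation}
The ranges $H_z$ form a representation of $Z$. Its dual is obtained in the same way from the duals of the $H^n$, so whatever we prove about joins also applies to meets.

The convergence in (\ref{eq:limit}) is uniform in $z$. Hence the set $\{H_z\st z\in Z\}$ is relatively compact. For the same reason, for each $h\in\bigcup_nH^n$ and $\kappa>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:semicont}
q(c,z)\le\delta\ \ \Longrightarrow\ \ \dist(h,H_z)\le\dist(h,H_c)+\kappa\;,
\end{equation}
since this is true in every regular representation, by (\ref{eq:robust}). By density, the same holds for all $h\in H$.

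\begin{lemma}\label{lem:persist}
If $x\in H^n_a+H^n_b$ and $\norm x\le3/2$ then $\dist(x,H_a+H_b)\le2\eta_n$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma_{H^n}(a,b,N)$, and let $m>\max(n,N)$. We apply condition \ref{ext2} of \P\ref{def:ext} at the stages $n,\ldots,m-1$. The total displacement is at most $2\eta_n\le1/4$, so all the vectors involved have norm at most $2$. We obtain $p\in H^m_a$ and $r\in H^m_b$ such that $\norm{x-p-r}\le2\eta_n$, with norms bounded by
\[\varphi_{m-1}(\cdots\varphi_n(N)\cdots)\le N_m\;.\]
By (\ref{eq:eta}) and (\ref{eq:limit}), both $\norm{P_ap-p}$ and $\norm{P_br-r}$ are at most $2^{1-m}$. Hence $\dist(x,H_a+H_b)\le2\eta_n+2^{2-m}$, and $m$ is arbitrarily large.
\end{proof}

\begin{lemma}\label{lem:joins}
For all $a,b\in L$ we have $H_{a\vee b}=H_a\vee H_b$ and $H_{a\wedge b}=H_a\wedge H_b$.
\end{lemma}

\begin{proof}
By monotonicity and duality it suffices to show that each $x\in H_{a\vee b}$ with $\norm x<1$ lies in the closure of $H_a+H_b$. Let $\kappa>0$, and let $h$ be the vector of a task such that $\norm{h-x}\le\kappa$. By (\ref{eq:semicont}) there is a rational $\varepsilon>0$ such that
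\[q(a\vee b,c)\le2\varepsilon\ \ \Longrightarrow\ \ \norm{h-P_ch}\le2\kappa\;.\]
There is a task $(h,\varepsilon,F)$ with $(a,b)\in F$. If it is performed at stage $n$ then there are $c\in Z$ and $\tilde x\in H^{n+1}_a+H^{n+1}_b$ such that $q(a\vee b,c)\le2\varepsilon$ and $\norm{\tilde x-P^n_ch}\le2\eta_n$. Hence $\norm{\tilde x}\le3/2$ and, by (\ref{eq:limit}), $\norm{x-\tilde x}\le3\kappa+4\eta_n$. From \P\ref{lem:persist} we conclude that
\[\dist(x,H_a+H_b)\le3\kappa+5\eta_n\;,\]
where $n$ is arbitrarily large and $\kappa$ is arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:injective}
If $a,b\in L$ and $a\not\le b$ then $H_a\not\subset H_b$.
\end{lemma}

\begin{proof}
Choose a rational $\gamma>0$ such that $3\gamma\le q(a,b)$, and a point $a'$ within $\gamma$ of $a$ in the dense set used to define $H^0$. Then $u_{a',\gamma}(a)=1$ and $u_{a',\gamma}(b)=0$, so there is a unit vector $e\in H^0_a$ orthogonal to $H^0_b$. By (\ref{eq:limit}) we have $\norm{P_ae}\ge3/4$ and $\norm{P_be}\le1/4$.
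\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a lattice.
\begin{enumerate}
\item $L$ is isomorphic to a relatively compact sublattice of $\Cl(H)$, for some separable Hilbert space $H$, if and only if it has a gauge.
\item $L$ is isomorphic to a relatively compact subspace lattice on a separable Hilbert space if and only if it is complete and has a continuous gauge.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by \P\ref{prop:necessity}, and the first one is sufficient by \P\P\ref{lem:joins} and \ref{lem:injective}. Assume that the gauge is continuous, and let $D\subset L$ be nonempty and directed. By (\ref{eq:semicont}), each $h\in H_{\V D}$ satisfies $\inf_{a\in D}\dist(h,H_a)=0$. So the embedding $a\mapsto H_a$ preserves directed joins, and therefore all the nonempty joins. Dually, it preserves the nonempty meets. In order to preserve the empty ones as well, we replace $H$ by $H_1\ominus H_0$ and each $H_a$ by $H_a\ominus H_0$, where $0$ and $1$ are the bounds of $L$.
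\end{proof}

From \P\P\ref{prop:metric}--\ref{exm:algebraic} we immediately obtain:

\begin{corollary}\label{cor:positive}
Every separable metric lattice, and in particular every countable lattice, embeds into $\Cl(\ell^2)$. Every countably generated Maharam algebra, and every algebraic lattice with countably many compact elements, is isomorphic to a subspace lattice on a separable Hilbert space.
\end{corollary}

It follows that a universal sentence in the language of lattices which holds in $\Cl(\ell^2)$ holds in all lattices, since a counterexample to it would generate a countable sublattice.

\section{Obstructions and applications}\label{sec:appl}

\paragraph{Lattices that do not embed.}

From now on Hilbert spaces may have any dimension, and no relative compactness is assumed. The following observation provides the obstruction.

\begin{lemma}\label{lem:obstruction}
Let $a\mapsto H_a$ be an embedding of a bounded lattice $L$ into $\Cl(H)$, let $b\neq1$, and let $A=\{a\in L\st a\vee b=1\}$. There are vectors $y_a\in H_a$, and sets $A_1,A_2,\ldots$ whose union is $A$, such that for each $n$ the weak closure of $\{y_a\st a\in A_n\}$ is weakly compact and disjoint from $H_0$.
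\end{lemma}

\begin{proof}
Choose a unit vector $x\in H_1\ominus H_b$ and let $y_a=P_ax$. If $a\in A$ then $y_a\neq0$, for otherwise $x$ would be orthogonal to $H_a\vee H_b=H_1$. Let $A_n$ be the set of those $a\in A$ such that $\ip{y_a}x=\norm{y_a}^2\ge1/n$. Every vector $y$ of the weak closure satisfies $\norm y\le1$ and $\ip yx\ge1/n$, whereas $H_0\subset H_b$ is orthogonal to $x$.
\end{proof}

\begin{theorem}\label{thm:aleph}
There is a modular lattice of cardinality $\aleph_1$ which does not embed into $\Cl(H)$ for any Hilbert space $H$. No lattice of smaller cardinality has this property.
\end{theorem}

\begin{proof}
The second assertion is contained in \P\ref{cor:positive}. Let $V$ be a vector space, over any field, with a basis $(v_\alpha)_{\alpha<\omega_1}$. Let $b$ be the kernel of the linear form that has the value $1$ on each $v_\alpha$. Let $a_\alpha$ be the line spanned by $v_\alpha$, and let $l_\beta$ and $r_\beta$ be the subspaces spanned by $\{v_\alpha\st\alpha<\beta\}$ and $\{v_\alpha\st\alpha\ge\beta\}$, respectively. All these subspaces generate a modular lattice $L$ of cardinality $\aleph_1$, in which
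\[a_\alpha\vee b=1\;,\hspace*{2cm}l_\beta\wedge r_\beta=0\;.\]
Suppose that $L$ embeds into $\Cl(H)$. In the notation of \P\ref{lem:obstruction}, there is $n$ such that $I=\{\alpha\st a_\alpha\in A_n\}$ is uncountable. By compactness there is a vector $y$ which, for every $\beta<\omega_1$, belongs to the weak closure of
\[\{y_{a_\alpha}\st\alpha\in I,\ \alpha\ge\beta\}\;.\]
Closed subspaces are weakly closed, and thus $y\in H_{r_\beta}$ for all $\beta$. For the same reason $y$ lies in the closed span of the vectors $y_{a_\alpha}$, hence in the closed span of countably many of them, and hence in $H_{l_\beta}$ for some $\beta$. But then $y\in H_{l_\beta}\cap H_{r_\beta}=H_0$, which is a contradiction.
\end{proof}

\begin{corollary}
The lattice of equivalence relations on a set $X$ embeds into some $\Cl(H)$ if and only if $X$ is countable. The lattice of subspaces of a vector space over a countable field embeds into some $\Cl(H)$ if and only if the dimension is countable.
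\end{corollary}

\begin{proof}
In the countable cases the lattices are algebraic, with countably many compact elements, and \P\ref{cor:positive} applies. In the uncountable cases they contain a copy of the lattice $L$ of the previous proof. For equivalence relations we see this by taking the field with two elements and assigning to each subspace its partition of $V$ into cosets.
\end{proof}

Kakutani and Mackey \cite{KM} have characterized Hilbert spaces among real Banach spaces in terms of their lattices of closed subspaces. The same obstruction shows that a mere embedding of lattices already has a geometric consequence.

\begin{theorem}
If the lattice of closed subspaces of a Banach space $X$ embeds into $\Cl(H)$ for some Hilbert space $H$, then $X$ is reflexive.
\end{theorem}

\begin{proof}
Suppose that $X$ is not reflexive. Let $f$ be a nonzero bounded linear form, and let $E=f^{-1}(1)$. We apply \P\ref{lem:obstruction} to $b=\ker f$, writing $[v]$ for the line spanned by $v$. The sets $E_n=\{v\in E\st[v]\in A_n\}$ cover $E$. By Baire's theorem some $E_n$ has a bounded subset $D$ whose closure contains a ball of $E$. Since $\ker f$ is not reflexive, $D$ is not relatively weakly compact.

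A bounded set which is bounded away from $0$ and is not relatively weakly compact contains a basic sequence \cite[Theorem 1.5.6]{AK}. Let $(v_k)$ be such a sequence in $D$. Passing to a subsequence, we may assume that the vectors $y_{[v_k]}$ converge weakly to some $y$. Let $l$ and $r$ be the closed spans of the even terms and of the odd terms of $(v_k)$. Then $l\wedge r=0$, whence $y\in H_l\cap H_r=H_0$, a contradiction.
\end{proof}

\paragraph{Boolean subspace lattices.}

\begin{proposition}\label{prop:boolean}
A subspace lattice $B$ which is a Boolean algebra is isomorphic to a product of Maharam algebras.
\end{proposition}

\begin{proof}
For each unit vector $x$ the function $f_x(a)=\norm{P_ax}$ is monotone on $B$, and it preserves the limits of monotone nets.

First we verify the condition that defines weak distributivity. Let $b\neq0$, choose a unit vector $x\in b$, and let $(a_{nk})_k$ decrease to $0$ for each $n$. For any $c\in B$ the sequence $(c\vee a_{nk})_k$ decreases to $c$, because $B$ is a complete Boolean algebra. Hence we can choose indices $k(n)$ recursively so that
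\[f_x\bigl(a_{1,k(1)}\vee\cdots\vee a_{n,k(n)}\bigr)<1/2\]
for all $n$. Then $f_x(\V_na_{n,k(n)})\le1/2<f_x(b)$, and thus $b\not\le\V_na_{n,k(n)}$.

Now let $b$ and $x$ be as before. The members of $B$ that are orthogonal to $x$ are closed under joins, so there is a greatest one, $t$. Since $b\not\le t$, the element $s=b\wedge\neg t$ is nonzero, and $f_x$ is strictly positive on the nonzero elements of $[0,s]$. If $a_1,a_2,\ldots$ is an antichain then $\V_{k\ge l}a_k$ decreases to $0$, and thus $f_x(a_k)\to0$. So the sets $\{a\le s\st f_x(a)\ge1/n\}$ show that $[0,s]$ satisfies the $\sigma$-finite chain condition. By \P\ref{thm:tod} it is a Maharam algebra.

We have seen that below each nonzero element of $B$ there is a nonzero $s$ such that $[0,s]$ is a Maharam algebra. A maximal antichain $S$ of such elements has join $1$, and therefore $B\cong\prod_{s\in S}[0,s]$.
\end{proof}

\begin{theorem}\label{thm:boolean}
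Let $B$ be a countably generated ccc complete Boolean algebra. The following conditions are equivalent:
\begin{enumerate}
\item $B$ is isomorphic to a subspace lattice on a Hilbert space;
\item $B$ is isomorphic to a subspace lattice on a separable Hilbert space;
\item $B$ is a Maharam algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
The first condition implies the third by \P\ref{prop:boolean}, since the product has only countably many nontrivial factors. The third implies the second by \P\ref{cor:positive}, and the second trivially implies the first.
\end{proof}

For instance, the algebra of regular open subsets of $\mathbb R$, which is not weakly distributive, is not isomorphic to a subspace lattice. In the opposite direction we have:

\begin{corollary}
There is a Boolean subspace lattice on a separable Hilbert space which is not isomorphic to any subspace lattice whose projections commute.
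\end{corollary}

\begin{proof}
By \P\ref{thm:boolean}, Talagrand's algebra is isomorphic to a subspace lattice on a separable Hilbert space. Suppose that it were isomorphic to a subspace lattice with commuting projections. Disjoint members would then be orthogonal, and each function $a\mapsto\norm{P_ax}^2$ would be a countably additive measure. By the ccc, the supports of countably many of these measures would have join $1$. A weighted sum of them would be strictly positive, so the algebra would be a measure algebra, which it is not.
\end{proof}

We have not shown that the subspace lattices of \P\ref{thm:main} can be chosen to be reflexive, that is, to consist of all the invariant subspaces of a set of operators. Nor have we characterized the embeddable lattices without the assumption of relative compactness. In particular, we do not know whether the converse of \P\ref{prop:boolean} holds for Maharam algebras that are not countably generated. By \P\ref{thm:aleph}, applied to the discrete metric, separability cannot simply be dropped from \P\ref{cor:positive}.

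\end{document}
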